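\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\def\Rset{{\mathbb R}}
\def\TP{{\mathcal{TP}}}
\def\one{{\mathbf 1}}
\def\eps{\varepsilon}

\begin{document}

\begin{center}
{\large\bf Tropical Pl\"ucker functions of rank three have no wild bases}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}
{\bf Abstract.} \small
A basis for the tropical Pl\"ucker functions is a set-system on which the
values of such a function can be prescribed freely and determine it. Danilov,
Karzanov and Koshevoy conjectured that no basis is ``wild'', i.e., that every
basis is weakly separated and hence reachable by flips from the standard one. We
prove this for the hyper-simplexes $\Delta_n^m$ with $m\le3$ or $m\ge n-3$ and
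arbitrary $n$, and for the Boolean cubes truncated at level~3. We also show that
the statement becomes false, in every Grassmannian of infinite cluster type, if
arbitrary cluster variables are allowed in place of Pl\"ucker coordinates. The
conjecture for $4\le m\le n-4$ remains open.
\end{quote}

\section{Introduction}\label{sec:intr}

For integers $0<m<n$, the {\em hyper-simplex} $\Delta_n^m$ consists of the
$m$-element subsets of $[n]=\{1,\ldots,n\}$; we call $m$ its {\em rank}. A
function $f:\Delta_n^m\to\Rset$ is a {\em tropical Pl\"ucker function}, or a
{\em TP-function}, if
\begin{equation}\label{eq:P4}
 f(Xik)+f(Xjl)=\max\{f(Xij)+f(Xkl),\; f(Xil)+f(Xjk)\}
\end{equation}
whenever $i<j<k<l$ and $X$ is an $(m-2)$-set avoiding these four elements.
(Juxtaposition denotes union.) Rotations and reflections of $[n]$ preserve this
system of relations, so we regard $[n]$ as cyclically ordered and call its
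cyclic intervals {\em arcs}. Up to a sign, the TP-functions are the points of
the positive tropical Grassmannian~\cite{ALS,SW}.
\medskip

\noindent{\bf Definitions.} A collection $B\subseteq\Delta_n^m$ is a {\em
basis} if each function $B\to\Rset$ has exactly one extension to a TP-function.
Sets $I,J\in\Delta_n^m$ are {\em weakly separated} if there are no $a,b,c,d$ in
cyclic order with $a,c\in I-J$ and $b,d\in J-I$. A collection of pairwise weakly
separated sets is a {\em ws-collection}.
\medskip

Weak separation was introduced by Leclerc and Zelevinsky~\cite{LZ} to describe
quasicommuting quantum minors. A ws-collection in $\Delta_n^m$ has at most
$m(n-m)+1$ members~\cite{LZ,Sc1}, and it is called {\em largest} if it attains
this bound. One such collection is the standard basis of~\cite{DKK1}. If a basis
contains the four sets on the right of~\eqref{eq:P4} and one set on the left,
then exchanging that set for the other one gives a new basis; this is a {\em
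flip}. Danilov, Karzanov and Koshevoy~\cite{DKK2} proved that the bases
reachable by flips from the standard one are exactly the largest
ws-collections, both for hyper-simplexes and for the Boolean cube $2^{[n]}$.
Later it was shown that every inclusion-wise maximal ws-collection is
largest~\cite{DKK3,OPS}.

These results leave open whether there are any other bases. Such hypothetical
bases are called {\em wild} in~\cite{DKK2}, where it is conjectured that the
Boolean cubes have none. This is equivalent to the same statement for all
hyper-simplexes (Remark~2). The definition of a basis says nothing about the
form of the piecewise linear formulas that restore a function from its values,
and we know of no published proof of the conjecture even in rank~2. Our main
result settles the ranks up to three.

\medskip\noindent{\bf Theorem A} (main)
{\em Let $m\le3$ or $m\ge n-3$. For $B\subseteq\Delta_n^m$, the following are
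equivalent:

{\rm(i)} $B$ is a basis;

{\rm(ii)} $|B|\le m(n-m)+1$, and distinct TP-functions have distinct
restrictions to $B$;

{\rm(iii)} $B$ is a largest ws-collection;

{\rm(iv)} $B$ is obtained from the standard basis by flips.}
\medskip

The largest ws-collections are the extended clusters of the Grassmannian
$Gr(m,n)$ that consist of Pl\"ucker coordinates~\cite{OPS,Sc2}. One might
therefore expect a general principle behind Theorem~A, namely, that cluster
variables which serve as tropical coordinates must form a cluster. Our second
result refutes this principle. (The terms are explained in
Section~\ref{sec:gen}.)

\medskip\noindent{\bf Theorem B}
{\em Suppose that $Gr(m,n)$ has infinite cluster type, i.e.,
$(m-2)(n-m-2)\ge4$. Then there are $m(n-m)+1$ cluster and frozen variables which
do not form an extended cluster, but whose tropicalizations map the TP-functions
bijectively onto $\Rset^{m(n-m)+1}$.}
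\medskip

Thus for $Gr(3,n)$ with $n\ge9$, wild bases exist among the cluster variables
and do not exist among the Pl\"ucker coordinates. We do not settle the
conjecture of~\cite{DKK2} in full; Remark~3 points to the step that is special
to rank three.

The proof of Theorem~A is an induction over a wider class of domains, introduced
in Section~\ref{sec:dom} after the preliminaries of Section~\ref{sec:back}.
Section~\ref{sec:max} uses the freedom of choosing values on a basis: a maximum
principle shows that every basis has a simple structure somewhere near the
boundary. At that place the basis can be shifted into a smaller domain.
Section~\ref{sec:shift}, valid in any rank, uses the uniqueness of extension to
show that this shift moves only one member. The induction is carried out in
Section~\ref{sec:proof}. Section~\ref{sec:gen} treats truncated cubes and proves
Theorem~B.

\section{Backgrounds}\label{sec:back}

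We write $\one[\,\cdot\,]$ for the truth value (1 or 0) of a statement. The
following known results will be used.
\begin{itemize}
\item[(K1)] \cite[Appendix]{DKK2} The largest ws-collections in $\Delta_n^m$ are
bases, and they are exactly the collections reachable by flips from the standard
basis.
\item[(K2)] \cite{OPS} Let $2\le m\le n-2$. An inclusion-wise maximal
ws-collection in $\Delta_n^m$ is largest. It is the vertex set of a subdivision
of a convex $n$-gon into convex white and black cells (a {\em plabic tiling}),
whose boundary vertices are the arcs of size $m$. Cells sharing an edge have
different colors. The vertices of a white cell contain a common $(m-1)$-set, and
those of a black cell lie in a common $(m+1)$-set.
\item[(K3)] \cite{ALS,SW} For each rational-valued TP-function $f$ on
$\Delta_n^m$, there is an $m\times n$ matrix of real Puiseux series in
$\tau^{-1}$ such that, for every $J\in\Delta_n^m$, the minor with column set $J$
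has a positive leading coefficient and degree $f(J)$ in $\tau$.
\end{itemize}

We also need a consequence of Brouwer's invariance of domain.

\begin{lemma}\label{lm:dim}
Let $F:\Rset^N\to\Rset^{N'}$ be continuous, injective and positively
homogeneous. Then $N'\ge N$, and $F$ is bijective if $N'=N$.
\end{lemma}
\begin{proof}
Invariance of domain gives $N'\ge N$ and shows that the image is open when
$N'=N$. An open cone containing the origin is the whole space.
\end{proof}

On each domain considered below, the TP-functions form a closed cone. The
restriction to a basis is bounded away from zero on the unit sphere of this
cone. So it is a proper continuous bijection, and hence a homeomorphism.
Lemma~\ref{lm:dim} now gives

\begin{corollary}\label{cor:dim}
Suppose that a domain has a basis of size $N$ and that its TP-functions are
determined by their values on $T$. Then $|T|\ge N$, with equality if and only if
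$T$ is a basis.
\end{corollary}

A {\em polygon} is a finite cyclically ordered set $P$, and its {\em sides} are
the pairs of consecutive elements. A {\em TP-function on the polygon} is a
function on the pairs in $P$ that satisfies~\eqref{eq:P4} with $X=\emptyset$.

\begin{lemma}\label{lm:polygon}
{\rm(i)} Adding an {\em additive} function $ab\mapsto\phi(a)+\phi(b)$ to a
TP-function on $P$ gives a TP-function.

{\rm(ii)} For an arc $A$ of $P$, the function $ab\mapsto-\one[a,b\in A]$ is a
TP-function.

{\rm(iii)} Let $|P|\ge3$ and let $a,b$ be the neighbors of $v\in P$. A
TP-function $f$ on $P-v$, together with arbitrary values $f(av),f(vb)$, extends
uniquely to a TP-function on $P$. For $y\ne a,v,b$, the extension is given by
$$
 f(vy)=\max\{f(av)+f(by),\;f(vb)+f(ay)\}-f(ab).
$$
\end{lemma}
\begin{proof}
Part (i) is clear. In (ii), if $A$ contains exactly two of $i,j,k,l$, then one
sum on the right of~\eqref{eq:P4} is $-1$ and the other two sums are 0.
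Otherwise all three sums are equal. For (iii), take the sides and diagonals of a
triangulation of $P-v$. By (K1) they form a basis for $P-v$, and together with
$av,vb$ they form a basis for $P$. The formula is an instance
of~\eqref{eq:P4}.
\end{proof}

\section{Satellite domains}\label{sec:dom}

Partition a cyclically ordered $n$-element set $V$ into $r\ge3$ arcs, called
{\em blocks}, and choose one element in each block. This element is the {\em
host} of the block, and the other elements of the block are its {\em
satellites}. Let $H$ be the set of hosts. For $p\in H$, let $P_p$ be the polygon
formed by $H-p$ and the satellites of $p$, in the cyclic order inherited
from $V$.
\medskip

\noindent{\bf Definition.} The corresponding {\em satellite domain} is the set
of triples
$$
 D=\{pab\colon p\in H,\ a,b\in P_p,\ a\ne b\}.
$$
A function $f:D\to\Rset$ is a {\em TP-function} if, for each host $p$, the
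function $f_p(ab):=f(pab)$ is a TP-function on $P_p$. The set of these functions
is denoted by $\TP(D)$, and bases of $D$ are defined as before.
\medskip

Note that a member of $D$ containing a satellite also contains its host. If
$H=V$, then $D=\Delta_n^3$. If $r=3$ and only one host $p$ has satellites, then
deleting $p$ from all triples identifies $D$ with $\Delta_{n-1}^2$. We will
prove the following

\begin{theorem}\label{tm:sat}
Every basis of a satellite domain is a ws-collection.
\end{theorem}

Let $p^-$ and $p^+$ be the hosts preceding and following a host $p$. The {\em
rim} of $p$ is the sequence $p^-=q_0,q_1,\ldots,q_k=p^+$ whose inner terms are
the satellites of $p$, in their order. It is an arc of $P_p$. We call the pairs
$pq_0,\ldots,pq_k$ {\em lines}, and the triples $pq_{j-1}q_j$ {\em boundary
triples}.

The last line at $p$ is the first line at $p^+$, so all lines form one cyclic
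sequence. The boundary triples are the unions of two consecutive lines. The
lines containing a host $p$ form a run in this sequence, and if $\ell$ is the
line just before or just after the run, then $\ell p$ is a boundary triple.
\medskip

\noindent{\bf Remark 1}~ One can picture the hosts as the vertices of a convex
polygon in the projective plane, and the lines as its sides together with some
further supporting lines. Related configurations of vectors and covectors are
studied in~\cite{FP}.

\begin{lemma}\label{lm:bd}
{\rm(i)} $D$ has a basis, and every basis has $2n+r-8$ members.

{\rm(ii)} If $z$ is a boundary triple, or if $r=3$ and $z=H$, then
$J\mapsto-\one[J=z]$ is a TP-function. Consequently, $z$ belongs to every basis.

{\rm(iii)} A boundary triple is weakly separated from every member of $D$.
\end{lemma}
\begin{proof}
(i) Without satellites there is a basis of size $3r-8$, by (K1). Insert the
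satellites one at a time. The triples containing a satellite of $p$ occur only
in $f_p$, so by Lemma~\ref{lm:polygon}(iii) each insertion adds two free values.
This gives a basis of size $3r-8+2(n-r)$. Now apply Corollary~\ref{cor:dim}.

(ii) Whenever $x\in z$ is a host and $z-x\subseteq P_x$, the pair $z-x$ is a
side of $P_x$. So Lemma~\ref{lm:polygon}(ii) applies. A basis must distinguish
this function from zero.

(iii) Let $z=pq_{j-1}q_j$ and $J\in D$, and suppose they are not weakly
separated. Order linearly the arc of $V$ going from $p^-$ through $p$ to $p^+$;
it contains $z$. In this arc there are $a<b<c$ with $a,c\in z-J$ and $b\in J-z$.
Then $b$ is a satellite of $p^-$, $p$ or $p^+$, and its host lies in $J$. If the
host is $p$, then $\{a,c\}=\{q_{j-1},q_j\}$, but no satellite of $p$ lies
between these two elements. If the host is $p^-$, then $a<b$ forces $a=p^-$,
contrary to $a\notin J$. The case of $p^+$ is symmetric.
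\end{proof}

\section{A maximum principle}\label{sec:max}

Every triangulation of a polygon has a vertex that meets no diagonal. The next
statement will provide a substitute for this fact when nothing is known about
crossings.

\begin{prop}\label{pr:max}
Let $f\in\TP(D)$ vanish on the boundary triples. Fix a host $d$, and put
$u(\lambda):=f(\lambda d)$ for each line $\lambda$ not containing $d$. Let
$\ell$ be a line at which $u$ is maximum. Then $f(J)\ge0$ for all $J\in D$
containing $\ell$.
\end{prop}
\begin{proof}
Write $J=\ell y$ and consider three cases.

{\em Case 1}: $y=d$. The line just after the run of $d$ has $u=0$. Hence
$f(J)=u(\ell)\ge0$.

{\em Case 2}: $y$ is a host different from $d$. Reversing the cyclic order if
needed, we may assume that, moving forward from $\ell$ along the sequence of
lines, we meet $y$ earlier than $d$. Let $\ell=\lambda_0,\ldots,\lambda_k$ be
the lines passed before the run of $y$. They contain neither $y$ nor $d$, and
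$f(\lambda_ky)=0$. Two consecutive ones have the form $\lambda_{i-1}=pa$ and
$\lambda_i=pb$, where $p$ is a host and $a,b,y,d$ occur in this cyclic order in
$P_p$. By~\eqref{eq:P4},
$$
 f(\lambda_{i-1}y)+u(\lambda_i)\ge u(\lambda_{i-1})+f(\lambda_iy).
$$
Summing over $i$, we obtain $f(J)\ge u(\ell)-u(\lambda_k)\ge0$.

{\em Case 3}: $y$ is a satellite of a host $p$. Then $\ell=pa$ with $a$ in the
rim of $p$. Let $b$ be the neighbor of $y$ in this rim on the side of $a$. If
$b=a$, then $J$ is a boundary triple. Otherwise $b$ is a satellite, and
$a,b,y,d$ occur in $P_p$ in this or the reversed cyclic order. Hence
$f(J)+u(pb)\ge u(\ell)+f(pby)$. Since $f(pby)=0$, we get $f(J)\ge0$.
\end{proof}

\begin{corollary}\label{cor:ear}
Let $n\ge4$ and let $B$ be a basis of $D$. Then, possibly after reversing the
cyclic order, at least one of the following holds:

{\rm(a)} there is a satellite that lies in no member of $B$ except its two
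boundary triples;

{\rm(b)} $r\ge4$, and there is a host $p$ without satellites such that
$qp'q'\in B$, where $q=p^-$, $p'=p^+$, and $q'$ follows $p$ in the rim of $p'$.
\end{corollary}
\begin{proof}
By Lemma~\ref{lm:bd}(ii), $B$ contains the boundary triples, and also $H$ when
$r=3$. Let $f$ be the TP-function equal to 0 on these triples and to $-1$ on the
rest of $B$. For a line $\ell$ as in Proposition~\ref{pr:max}, no member of $B$
with value $-1$ contains $\ell$. If $\ell$ contains a satellite, this gives (a).

When $r=3$, we can always arrange this. Choose $d$ so that $d^+$ has a
satellite. The only line that avoids $d$ and has no satellite is $H-d$, and
$u(H-d)=0$. If this is the maximum of $u$, then the maximum is also attained at
the line just after the run of $d$, which contains a satellite.

It remains to consider $r\ge4$ and $\ell=pp'$, where $p$ is a host and $p'=p^+$.
Let $q$ precede $p'$ in the rim of $p$, and let $q'$ follow $p$ in the rim of
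$p'$. The only members of $B$ containing $\ell$ are the boundary triples $qpp'$
and $pp'q'$. Put $Q:=\{q,p,p',q'\}$ and define, for $J\in D$,
$$
 \phi(J):=-\one[\ell\subset J],\qquad \psi(J):=-\one[J\subset Q].
$$
Both are TP-functions, by Lemma~\ref{lm:polygon}(i),(ii). Indeed, $\phi_p$ and
$\phi_{p'}$ are additive, and $\ell$ is a side of every other polygon $P_x$.
Also $\psi_x=0$ for a host $x\notin Q$, while $Q\cap P_x$ is an arc of $P_x$ for
a host $x\in Q$.

These functions are different. If $q$ is a host, they differ at $qp'q'$, and
otherwise they differ at $p^-pp'$. So they differ at some member of $B$, and this
member can only be $qp'q'$ or $qpq'$. The two possibilities are exchanged by
reversing the order. Finally, $qp'q'\in D$ implies that $q$ is not a satellite
of $p$. Hence $q=p^-$ and $p$ has no satellites, which is (b).
\end{proof}

\section{Shifts of weakly separated collections}\label{sec:shift}

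In this section the rank $m$ is arbitrary. Call $J\in\Delta_n^m$ {\em movable}
if $1\in J$ and $2\notin J$, and for such a set put $\sigma J:=(J-1)\cup\{2\}$.
This is the usual shifting operation of extremal set theory.

\begin{prop}\label{pr:shift}
Let $C\subseteq\Delta_n^m$ be a ws-collection, and let $S$ be a nonempty
collection of movable sets. Suppose that $\sigma S\subseteq C$, that no member
of $\sigma S$ is an arc, and that $\sigma J\in C-\sigma S$ for each movable
$J\in C$. Then there are two TP-functions that agree on $(C-\sigma S)\cup S$ and
differ at some member of $\sigma S$.
\end{prop}

For $x\in[n]$, put $h_J(x):=|J\cap[x]|$. We regard $h_J-h_I$ as a function on
the cycle $[n]$; it steps up by one at the elements of $J-I$ and down by one at
those of $I-J$. Let $M(J,I)$ be the set of points where it is maximum. If $I,J$
are distinct and weakly separated, then $M(J,I)$ is an arc different from $[n]$.
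For $s\in\Delta_n^m$, define
$$
 \beta_s(J):=-\max_x\,(h_J(x)-h_s(x)).
$$
Up to conventions and affine terms, these are Early's height functions of
blades. The next lemma is due to him~\cite{E} (see also~\cite[Section~3]{EL});
we include a proof in our notation.

\begin{lemma}\label{lm:blade}
If $C$ is a ws-collection and all $c_s\ge0$, then $\sum_{s\in C}c_s\beta_s$ is a
TP-function.
\end{lemma}
\begin{proof}
Fix $X,i,j,k,l$ as in~\eqref{eq:P4}, and number the arcs $[i,j)$, $[j,k)$,
$[k,l)$, $[l,i)$ by $1,2,3,4$. Let $R_s$ consist of the numbers of the arcs that
meet $M(Xik,s)$. For $J=Xjl$, $Xij$, $Xkl$, $Xil$, $Xjk$, the values of
$h_J-h_{Xik}$ on the four arcs are, respectively,
$$
 (-1,0,-1,0),\ \ (0,1,0,0),\ \ (-1,-1,-1,0),\ \ (0,0,-1,0),\ \ (-1,0,0,0).
$$
It follows that
\begin{align*}
 \beta_s(Xik)+\beta_s(Xjl)-\beta_s(Xij)-\beta_s(Xkl)&=\one[2,4\in R_s],\\
 \beta_s(Xik)+\beta_s(Xjl)-\beta_s(Xil)-\beta_s(Xjk)&=\one[R_s=\{1,3\}].
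\end{align*}
So it suffices to exclude that $2,4\in R_s$ and $R_{s'}=\{1,3\}$ for some
$s,s'\in C$. In that case, put $e:=\beta_{s'}(Xik)-\beta_s(Xik)$. The function
$h_{s'}-h_s=(h_{Xik}-h_s)-(h_{Xik}-h_{s'})$ is greater than $e$ somewhere in
each of the arcs $2,4$, and is at most $e$ somewhere in each of the arcs $1,3$.
Then $s,s'$ are not weakly separated.
\end{proof}

The following lemma lets us vary the value at one set $t$ without affecting the
movable set that is shifted to $t$.

\begin{lemma}\label{lm:dual}
Let $C$ be an inclusion-wise maximal ws-collection, and let $t\in C$ not be an
arc. There is a rational linear combination $\xi_t$ of the functions $\beta_s$,
$s\in C$, that equals 1 at $t$ and 0 on $C-\{t\}$. Moreover, it can be chosen so
that $\xi_t(J)=0$ if $J$ is movable and $\sigma J=t$.
\end{lemma}
\begin{proof}
By (K2), $t$ is an interior vertex of the plabic tiling of $C$. Let
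$s_1,\ldots,s_{2k}$ be its neighbors in cyclic order. They are distinct and have
the form $s_i=(t-a_i)\cup\{b_i\}$. Since the colors of the cells around $t$
alternate, the equalities $a_i=a_{i+1}$ and $b_i=b_{i+1}$ hold alternately. Put
$\eps_i:=(-1)^i$ and $\xi:=\sum_i\eps_i\beta_{s_i}$. Then $\sum_i\eps_i=0$ and
$\sum_i\eps_i(h_t-h_{s_i})=0$.

Let $I_i$ be the arc $[a_i,b_i)$. We have
$h_t(x)-h_{s_i}(x)=\mu_i+\one[x\in I_i]$ for a constant $\mu_i$. Therefore, with
$c:=-\sum_i\eps_i\mu_i$,
\begin{equation}\label{eq:c}
 \sum\nolimits_i\eps_i\one[x\in I_i]=c\quad\mbox{for all $x\in[n]$},
\end{equation}
and for every $J\in\Delta_n^m$,
\begin{equation}\label{eq:xi}
 \xi(J)=c-\sum\nolimits_i\eps_i\one[M(J,t)\cap I_i\ne\emptyset].
\end{equation}
Since $M(t,t)=[n]$, we get $\xi(t)=c$. If $\sigma J=t$, then $M(J,t)=\{1\}$, and
$\xi(J)=0$ by~\eqref{eq:c}.

Now let $J\in C-\{t\}$, and let $x_0$ be the first point of the arc
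$M:=M(J,t)$. This arc meets $I_i$ if and only if $x_0\in I_i$ or $a_i\in M-x_0$.
These two events exclude each other. Indeed, if both occurred, then $M(J,s_i)$
would contain $x_0$ and $a_i$, but would miss the point $a_i-1$ between them as
well as all points outside $M$. This is impossible because $J,s_i$ are weakly
separated. The terms $\eps_i\one[a_i\in M-x_0]$ cancel in pairs,
so~\eqref{eq:c} and~\eqref{eq:xi} give $\xi(J)=0$.

It remains to show that $c\ne0$, for then $\xi_t:=\xi/c$ is as required. If
$c=0$, the TP-functions $\sum_{s\in C}\beta_s$ and $\xi+\sum_{s\in C}\beta_s$
agree on $C$. By (K1) and (K2), $C$ is a basis, so $\xi$ is identically zero.

To refute this we use a planar cross-ratio (cf.~\cite[Section~3]{EL}). Put
$s:=s_1$ and $R:=\{x\colon x\notin s,\ x+1\in s\}$. For $A\subseteq R$, let
$s^A$ be obtained from $s$ by replacing $x+1$ with $x$ for all $x\in A$. Up to a
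constant, which does not affect $\xi$, the function $h_{s^A}-h_s$ is the
indicator of $A$. Hence
$\xi(s^A)=\xi(s)-\sum_i\eps_i\one[A\cap M(s,s_i)\ne\emptyset]$, and
$$
 \sum_{A\subseteq R}(-1)^{|A|}\xi(s^A)=\sum_i\eps_i\one[R\subseteq M(s,s_i)].
$$
Starting from $x\in R$, the function $h_s-h_{s_i}$ does not decrease when we
move forward across elements of $s$, or backward across elements outside $s$.
Such moves reach every point. So $R\subseteq M(s,s_i)$ holds only if $s_i=s$,
and the above sum equals $\eps_1\ne0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:shift}]
For a rational TP-function $g$ and a rational $\gamma$, define
$$
 (e_\gamma g)(J):=\max\{g(J),\;\gamma+g(\sigma J)\}
$$
for movable $J$, and $(e_\gamma g)(J):=g(J)$ for the other $J$. This is a
TP-function. Indeed, take a matrix for $g$ as in (K3) and add $\tau^\gamma$
times its second column to the first one. The new minors have positive leading
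coefficients and degrees $e_\gamma g$, and the three-term Pl\"ucker relations
give~\eqref{eq:P4}.

Extend $C$ to an inclusion-wise maximal ws-collection $\hat C$. Let $\Lambda$ be
the linear span of the functions $\beta_s$, $s\in\hat C$, and take the functions
$\xi_t\in\Lambda$, $t\in\sigma S$, from Lemma~\ref{lm:dual}. Each $J\in S$
defines a linear form $\rho_J(g):=g(J)-g(\sigma J)$ on $\Lambda$. Choose
$f=\sum_{s\in\hat C}c_s\beta_s$ with positive rational coefficients so that
distinct forms among the $\rho_J$ take distinct values at $f$. Put
$$
 \gamma:=\max_{J\in S}\rho_J(f),\quad
 S_0:=\{J\in S\colon\rho_J(f)=\gamma\},\quad
 k:=|S_0|,\quad \eta:=\sum_{J\in S_0}\xi_{\sigma J}.
$$
All $\rho_J$ with $J\in S_0$ are one and the same form $\rho$. By
Lemma~\ref{lm:dual}, $\rho(\xi_{\sigma J})=\rho_J(\xi_{\sigma J})=-1$ for each
$J\in S_0$. Hence $\rho(\eta)=-k$.

For a small rational $\delta>0$, put $f_1:=f-\delta\eta$ and
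$f_2:=f+(k-1)\delta\eta$. These are TP-functions by Lemma~\ref{lm:blade}, and
both agree with $f$ on $\hat C-\sigma S_0$. We compare $g_1:=e_\gamma f_1$ and
$g_2:=e_\gamma f_2$.

They agree on $C-\sigma S$, by the hypothesis on the movable members of $C$. For
$J\in S-S_0$, we have $\rho_J(f_i)<\gamma$, so $g_1(J)=g_2(J)=\gamma+f(\sigma
J)$. For $J\in S_0$, we have $g_i(J)=f_i(\sigma J)+\max\{\gamma,\rho(f_i)\}$,
where $\rho(f_1)=\gamma+k\delta$ and $\rho(f_2)\le\gamma$. Therefore,
$$
 g_1(J)=f(\sigma J)+\gamma+(k-1)\delta=g_2(J).
$$
On the other hand, $g_2(\sigma J)-g_1(\sigma J)=k\delta\ne0$ for $J\in S_0$.
\end{proof}

\section{From bases to weakly separated collections}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{tm:sat}]
We use induction on $N=2n+r-8$. For $n=3$ the domain has a single member. Let
$n\ge4$, let $B$ be a basis of $D$, and apply Corollary~\ref{cor:ear}.

In case (a), delete the satellite from $V$, and delete its two boundary triples
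from $B$. By Lemma~\ref{lm:polygon}(iii), what remains is a basis of the smaller
domain. It is a ws-collection by induction, and then so is $B$, by
Lemma~\ref{lm:bd}(iii).

Now consider case (b). Here $B$ contains both $Z:=qp'q'$ and the boundary triple
$z:=pp'q'$. Merge the block $\{p\}$ into the block of $q$, making $p$ a
satellite of $q$. We obtain a satellite domain $D'\subset D$ with $r-1\ge3$
hosts. Its polygons are $P_q$ and $P_x-p$ for the hosts $x\ne p,q$, and its
bases have $N-1$ members. The set $D-D'$ consists of the members of $D$ that
contain $p$ but not $q$. For such a $J$, put $\sigma J:=(J-p)\cup\{q\}\in D'$;
in particular, $\sigma z=Z$. Define
$$
 S:=B-(D'\cup\{z\}),\qquad T:=(B\cap D')\cup\sigma S.
$$

\noindent{\bf Claim 1}~ {\em $T$ is a basis of $D'$, and $\sigma S\cap
B=\emptyset$.}\smallskip

For $g\in\TP(D')$ and a real $\gamma$, extend $g$ to a function $f$ on $D$ by
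$f(J):=\gamma+g(\sigma J)$ for $J\in D-D'$. We check that $f\in\TP(D)$ for all
sufficiently large $\gamma$. First, $f_q=g_q$. Second, $f_p$ is obtained by
restricting $g_q$ to the polygon $H-q$, renaming $p$ as $q$, and adding the
additive function $ab\mapsto\gamma\cdot\one[q\notin ab]$. Third, let $x\ne p,q$
be a host. In $P_x$, the element $p$ has the neighbor $q$ and one more neighbor
$b$. Extend $g_x$ to $P_x$ by Lemma~\ref{lm:polygon}(iii), with the values
$g(xqp)$ at $qp$ and $\gamma+g_x(qb)$ at $pb$. For $y\ne q,p,b$, the resulting
value at $py$ is
$$
 \max\{g(xqp)+g_x(by)-g_x(qb),\;\gamma+g_x(qy)\},
$$
which equals $f_x(py)$ when $\gamma$ is large. So $f\in\TP(D)$.

Suppose that two functions in $\TP(D')$ agree on $T$. Since $\sigma z=Z\in T$,
their extensions with the same large $\gamma$ agree on $B$, and hence coincide.
Thus the values on $T$ determine a TP-function on $D'$. Also
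$|T|\le|B\cap D'|+|S|=N-1$. By Corollary~\ref{cor:dim}, equality holds and $T$
is a basis. Equality means that $\sigma S$ is disjoint from $B\cap D'$, and
Claim~1 follows.
\medskip

\noindent{\bf Claim 2}~ {\em $S$ is empty.}\smallskip

Moving a host to another position within its block changes neither the triples
of a satellite domain nor the cyclic orders of its polygons. So it does not
affect the bases. For the proof of this claim, move $q$ to the position just
before $p$, which is such a move for both $D$ and $D'$. Then number $V$
cyclically, in the appropriate direction, so that $p=1$ and $q=2$.

By induction and Lemma~\ref{lm:bd}(iii), both applied to this order,
$C:=T\cup\{z\}$ is a ws-collection in $\Delta_n^3$. By Claim~1, $B=(C-\sigma
S)\cup S$. The only movable member of $C$ is $z$, and $\sigma z=Z\in C-\sigma
S$. Finally, no $t\in\sigma S$ is an arc. For otherwise $J\mapsto-\one[J=t]$
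would be a TP-function on $\Delta_n^3$ by Lemma~\ref{lm:bd}(ii), and its
restriction to $D$ would be a nonzero TP-function vanishing on $B$.

If $S$ were nonempty, Proposition~\ref{pr:shift} would give two TP-functions on
$\Delta_n^3$ that agree on $B$ and differ at a member of $\sigma S\subseteq D$.
Their restrictions to $D$ would contradict the fact that $B$ is a basis. This
proves Claim~2.
\medskip

Return to the original order. We have $B=T\cup\{z\}$, where $T$ is a basis of
$D'$. By induction and Lemma~\ref{lm:bd}(iii), $B$ is a ws-collection.
\end{proof}

\begin{proof}[Proof of Theorem A]
By (K1), statements (iii) and (iv) are equivalent and imply (i). By
Corollary~\ref{cor:dim}, (i) and (ii) are equivalent, and every basis has
$m(n-m)+1$ members. It remains to show that a basis is a ws-collection. This is
trivial for $m=1$. For $m=2,3$ it follows from Theorem~\ref{tm:sat}, by the
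identifications in Section~\ref{sec:dom}. Passing to complementary sets
preserves both~\eqref{eq:P4} and weak separation, which gives the cases
$m\ge n-3$.
\end{proof}

\section{Generalizations}\label{sec:gen}

{\bf A. Truncated cubes.} Let $\Delta_n^{m',m}$ consist of the sets
$X\subseteq[n]$ with $m'\le|X|\le m$. A TP-function on it is required to
satisfy~\eqref{eq:P4} in each level and the relations
\begin{equation}\label{eq:P3}
 f(Xik)+f(Xj)=\max\{f(Xij)+f(Xk),\;f(Xi)+f(Xjk)\},\qquad i<j<k,
\end{equation}
between neighboring levels~\cite{BFZ,DKK1}. Two sets of different sizes are
weakly separated in the sense of~\cite{LZ} exactly when they become so after the
smaller one is padded to the size of the larger one with elements greater
than $n$. We will use the following consequence of~\cite[Theorem~A]{DKK1}: a
TP-function on $\Delta_n^{m',m}$ extends uniquely to $\Delta_n^{m',n}$ with
arbitrarily prescribed values on the intervals of size greater than $m$.

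\begin{corollary}\label{cor:cube}
For $m\le3$, every basis of $\Delta_n^{m',m}$ is a largest ws-collection and is
reachable by flips from the standard basis. The same holds for every basis of
$2^{[n]}$ in which all members of size at least 4 are intervals.
\end{corollary}
\begin{proof}
We may assume that $n\ge3$. By Corollary~\ref{cor:dim} and the flip theorems
of~\cite{DKK2}, it suffices to prove weak separation. The empty set occurs in no
relation and can be ignored. Pad each set to size $m$ with an initial part of
$n+1,n+2$. This turns~\eqref{eq:P3} into~\eqref{eq:P4}. It identifies
$\Delta_n^{m-1,m}$ with $\Delta_{n+1}^m$, and $\Delta_n^{1,3}$ with the
satellite domain in which $H=[n+1]$ and $n+2$ is a satellite of $n+1$. So the
first assertion follows from Theorems~A and~\ref{tm:sat}.

In the second assertion, the members of size at most 3 form a basis of
$\Delta_n^{0,3}$, by the extension property above. It remains to note that an
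interval is weakly separated from every set of equal or smaller size.
\end{proof}

\noindent{\bf Remark 2}~ By the extension property and its complementary
version, a basis of $\Delta_n^m$ becomes a basis of $2^{[n]}$ when the larger
intervals and the smaller co-intervals are added. Conversely, the Appendix
of~\cite{DKK2} embeds $2^{[n]}$ in $\Delta_{2n}^n$ by padding, and gives a fixed
collection that completes the standard basis of the cube to a basis of
$\Delta_{2n}^n$. This collection then completes every basis of the cube. So some
cube has a wild basis if and only if some hyper-simplex has one.
\medskip

\noindent{\bf Remark 3}~ The obstacle in higher rank lies in
Corollary~\ref{cor:ear}. There a line $\ell$ is replaced by an arc of size
$m-1$, and $Q$ by an arc of size $m+1$. Now $m-1$ subsets of $Q$ of size $m$ fail
to contain $\ell$, and only two of them are shifts of arcs. For $m=3$ these are
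all of them. For $m\ge4$ we have no reduction that handles the others.
\bigskip

\noindent{\bf B. Cluster variables.} By Scott~\cite{Sc2}, the homogeneous
coordinate ring of $Gr(m,n)$ is a cluster algebra. One of its seeds consists of
the Pl\"ucker coordinates of a largest ws-collection, and the mutable part of
its quiver is the square grid with $(m-1)\times(n-m-1)$ vertices in which every
square is an oriented cycle.

Every cluster variable is a subtraction-free expression in this seed. Replacing
addition by maximum and multiplication by addition turns it into a function on
the set of TP-functions, called its {\em tropicalization}. Mutation at a vertex
$v$ becomes the rule
\begin{equation}\label{eq:mut}
 u'_v=-u_v+\max\Bigl\{\sum\nolimits_{w\to v}u_w,\;\sum\nolimits_{v\to w}u_w\Bigr\}.
\end{equation}
So every extended cluster identifies the TP-functions with $\Rset^N$, where
$N=m(n-m)+1$, and all linear pieces of the transition map between two extended
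clusters have determinant $\pm1$.

Let $W$ be the quiver whose five vertices are split into classes $K_0,K_1,K_2$
of sizes $1,2,2$, with one arrow from each vertex of $K_i$ to each vertex of
$K_{i+1}$ (indices modulo~3).

\begin{lemma}\label{lm:wheel}
Suppose that five mutable vertices of a seed induce the quiver $W$. Replace each
of their variables by its mutation, computing all five mutations in this one
seed. The resulting map $F:\Rset^N\to\Rset^N$ of tropical coordinates is
bijective, and the new variables do not form an extended cluster.
\end{lemma}
\begin{proof}
Put $U_i:=\sum_{v\in K_i}u_v$. For $v\in K_i$, rule~\eqref{eq:mut} reads
$$
 u'_v=-u_v+\max\{U_{i-1}+a_v,\;U_{i+1}+b_v\},
$$
where $a_v,b_v$ depend only on the coordinates outside $W$. Suppose that
$F(u+\delta)=F(u)$. Then $\delta$ vanishes outside $W$. Put
$d_i:=\sum_{v\in K_i}\delta_v$. The increment of a maximum of two numbers lies
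between their increments, so $\delta_v$ lies between $d_{i-1}$ and $d_{i+1}$ for
$v\in K_i$. In particular, $d_0$ lies between $d_1$ and $d_2$; by symmetry, let
$d_1\le d_0\le d_2$. Summing over $K_1$ and over $K_2$ gives $d_1\ge2d_0\ge
d_2$. Hence $d_0=d_1=d_2=0$, and then $\delta=0$. Thus $F$ is injective, and it
is bijective by Lemma~\ref{lm:dim}.

Now let $U_1$ and $U_2$ be large compared with $U_0$ and the coordinates outside
$W$. There $u'_v=-u_v+U_2+b_v$ on $K_1$ and $u'_v=-u_v+U_1+a_v$ on $K_2$. This
block of the Jacobian matrix has eigenvalues $-1,-1,1,-3$. So $F$ has a linear
piece with determinant $\pm3$, and it is not a transition map between clusters.
\end{proof}

\begin{proof}[Proof of Theorem B]
By Lemma~\ref{lm:wheel}, it suffices to obtain $W$ from the grid by mutations
and deletions of vertices. Recall that all orientations of a tree are related by
mutations at sources and sinks. A star with four leaves, two arrows entering the
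center and two leaving it, turns into $W$ after mutation at the center. So it
suffices to obtain a star with four leaves.

The inequality $(m-2)(n-m-2)\ge4$ means that the grid contains a $3\times3$ or a
$2\times5$ subgrid. In the first case take its center and the four neighbors. In
the second case let the rows be $a_1,\ldots,a_5$ and $b_1,\ldots,b_5$. Delete
$b_3$ and mutate at $b_1,a_1,b_5,a_5$ in this order. The result is a tree,
consisting of the path $a_1,\ldots,a_5$, the leaves $b_1,b_2$ at $a_1$, and the
leaves $b_4,b_5$ at $a_5$. Orient all its edges toward $a_5$. Then mutate at
$a_1,a_2,a_3,a_4$ in turn, deleting each of these vertices right after its
mutation. What remains is the star with center $a_5$ and leaves
$b_1,b_2,b_4,b_5$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ALS} N.~Arkani-Hamed, T.~Lam and M.~Spradlin, Positive configuration
space, {\sl Comm. Math. Phys.} {\bf 384} (2021), 909--954.

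\bibitem{BFZ} A.~Berenstein, S.~Fomin and A.~Zelevinsky, Parametrizations of
canonical bases and totally positive matrices, {\sl Adv. Math.} {\bf 122}
(1996), 49--149.

\bibitem{DKK1} V.~Danilov, A.~Karzanov and G.~Koshevoy, Tropical Pl\"ucker
functions and their bases, {\sl Contemp. Math.} {\bf 495} (2009), 127--158;
{\sl ArXiv}:0712.3996.

\bibitem{DKK2} V.~Danilov, A.~Karzanov and G.~Koshevoy, Pl\"ucker environments,
wiring and tiling diagrams, and weakly separated set-systems, {\sl Adv. Math.}
{\bf 224} (2010), 1--44; {\sl ArXiv}:0902.3362.

\bibitem{DKK3} V.~Danilov, A.~Karzanov and G.~Koshevoy, On maximal weakly
separated set-systems, {\sl J.~Algebraic Combin.} {\bf 32} (2010), 497--531.

\bibitem{E} N.~Early, From weakly separated collections to matroid
subdivisions, {\sl Combin. Theory} {\bf 2} (2022); {\sl ArXiv}:1910.11522.

\bibitem{EL} N.~Early and T.~Lam, Noncrossing duality and the geometry of
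positive tropical linear spaces, {\sl ArXiv}:2604.25212, 2026.

\bibitem{FP} S.~Fomin and P.~Pylyavskyy, Tensor diagrams and cluster algebras,
{\sl Adv. Math.} {\bf 300} (2016), 717--787.

\bibitem{LZ} B.~Leclerc and A.~Zelevinsky, Quasicommuting families of quantum
Pl\"ucker coordinates, {\sl Amer. Math. Soc. Transl., Ser.~2} {\bf 181} (1998),
85--108.

\bibitem{OPS} S.~Oh, A.~Postnikov and D.~Speyer, Weak separation and plabic
graphs, {\sl Proc. London Math. Soc.} {\bf 110} (2015), 721--754.

\bibitem{Sc1} J.~Scott, Quasi-commuting families of quantum minors, {\sl
J.~Algebra} {\bf 290} (2005), 204--220.

\bibitem{Sc2} J.~Scott, Grassmannians and cluster algebras, {\sl Proc. London
Math. Soc.} {\bf 92} (2006), 345--380.

\bibitem{SW} D.~Speyer and L.~Williams, The positive Dressian equals the
positive tropical Grassmannian, {\sl Trans. Amer. Math. Soc., Ser.~B} {\bf 8}
(2021), 330--353.

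\end{thebibliography}
\end{document}
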